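# Holographic Thermodynamics of Charged and Rotating AdS Black Holes: Critical Central Charge and Multiphase Coexistence in Higher Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study AdS black holes at fixed charge and angular momenta in conformal holographic extended thermodynamics. We show that a sharp critical central charge $C_c$ follows from convexity of the energy as a function of the entropy and the grand potential. Below $C_c$ there is a single phase, at $C_c$ there is a critical point, and for every $C>C_c$ there is a first-order transition. This recovers the static results in five and six dimensions and extends them, without a slow-rotation approximation, to Kerr–AdS black holes in every dimension $D\ge4$ with arbitrary angular momenta, provided at least $(D-3)/2$ are nonzero. This condition is also necessary. The result holds as well for Kerr–Newman–AdS black holes and for the co-rotating charged black holes of five-dimensional gauged supergravity with equal spins. Finally, we prove that the two-phase Van der Waals picture is not universal. For every $k$ and every $D\ge25k(k+1)^2$, a suitable choice of $k$ angular momenta makes at least $k+1$ Kerr–AdS phases coexist.

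## 1 Introduction

The temperature and entropy of a horizon [1, 2] turn each family of stationary black holes into a thermodynamic system. In Anti-de Sitter (AdS) spacetime these systems have phase transitions, the best known being the Van der Waals-like transition of charged black holes [3].

Through the AdS/CFT correspondence, the central charge $C$ of the boundary theory enters the first law [4] and controls this transition [5]. Treating the conformal factor of the boundary metric as a variable allows $C$ to change at fixed Newton constant [6]. The resulting framework is called conformal holographic extended thermodynamics (CHET). Ladghami and Ouali [7] applied it to static charged black holes in $D=5$ and $D=6$. They found one phase for $C<C_c$, a second-order transition at $C_c$, and a first-order transition for $C>C_c$. They raised the question of universality across dimensions and proposed rotation as the next step.

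The static case is understood in every dimension. Its critical point is known [3, 8], and so is its coexistence line [9]. Results with rotation have been obtained case by case, often numerically or at small spin. They cover four dimensions [10–12], five dimensions [13, 14], a single spin in higher dimensions [15], and two spins in six dimensions, where a triple point appears [16]. Wu and Mann [17] found four coexisting phases in $D=8$ and five in $D=10$ numerically, and proposed that each further spin can add a phase. We know of no proof of a unique critical central charge for general angular momenta, and no proof that the number of coexisting phases is unbounded.

We prove both statements here. The first, Theorem 1, comes from a monotonicity identity that avoids solving the critical point equations. The second, Theorem 2, combines explicit estimates with a topological covering lemma.

Section 2 sets up CHET and derives the convexity criterion. Section 3 applies it to charged and rotating black holes and constructs the multiphase points. Section 4 discusses the results and their limits. We set $\hbar=c=k_B=G=1$ and measure bulk lengths in units of the AdS radius $L$.

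## 2 Conformal Holographic Extended Thermodynamics

### 2.1 First law and variables

Let $n=D-2$, and let $N=\lfloor (D-1)/2\rfloor$ be the number of rotation planes. In CHET [6, 7] the central charge is $C=L^n$ and the rescaled charge is $\tilde Q=LQ$. We write $E=\hat M$ and $T=\hat T$ for the mass and temperature multiplied by $L$. The first law and the Euler relation are

$$
dE=T\,dS+\sum_i\hat\Omega_i\,dJ_i+\hat\Phi\,d\tilde Q+\hat\mu\,dC,\qquad
g\equiv\hat\mu C=E-TS-\sum_i\hat\Omega_iJ_i-\hat\Phi\tilde Q. \tag{1}
$$

Thus $g$ is the grand potential. With $\lambda_n$ the area of the unit $n$-sphere, define

$$
\mathcal S=\frac S{2\pi},\quad \mathcal C=\frac{\lambda_nC}{8\pi},\quad \mathcal Q=\frac{\tilde Q}{\sqrt{2n(n-1)}},\qquad
t=\frac g{\mathcal S},\quad j_i=\frac{J_i}{\mathcal S},\quad e=\frac{\mathcal Q}{\mathcal S}.
$$

The charges $\mathcal Q$ and $J_i\ge0$ are held fixed and are not all zero. A prime denotes $\partial/\partial\mathcal S$ at fixed $C$, so $E'=2\pi T$ and the heat capacity is $2\pi E'/E''$. It is convenient to include inner horizons, which have $T<0$, in each family. The phases at temperature $T>0$ are the global minimizers in $\mathcal S$ of $E-2\pi T\mathcal S$.

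### 2.2 A criterion for the critical central charge

For Schwarzschild–AdS, the Cardy–Verlinde formula [18] can be written as $E=n\sqrt{g^2+\mathcal S^2}$. This suggests eliminating $C$ in favour of $g$. (Other extensions of that formula to rotation are discussed in [19].) We consider families with three properties.

**(H1)** The pair $(g,\mathcal S)\in\mathbb R\times(0,\infty)$ is a global analytic coordinate system. The function $E=\mathcal M(g,\mathcal S)$ is even in $g$ and has a positive definite Hessian.

**(H2)** We have $E\ge n|g|$, and $\mathcal S/\mathcal C$ is a continuous function of $(t,j_i,e)$, including at $j_i=e=0$. Moreover,

$$
\frac E{|g|}\to n\ \ (t\to\pm\infty),\qquad
(2t)^n\frac{\mathcal S}{\mathcal C}\to\prod_i(1+j_i^2)\ \ (t\to\infty),\qquad
\frac{\mathcal S}{|2t|^{n}\,\mathcal C}\to(1+e^2)^{-n}\ \ (t\to-\infty),
$$

where each left-hand side is analytic in $(1/t,\mathcal S)$ up to and including $1/t=0$.

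**(H3)** $E''>0$ wherever $T=0$.

Let $E_\infty=\mathcal S^{1-1/n}\prod_i(1+j_i^2)^{1/n}$, which is proportional to the asymptotically flat Myers–Perry mass [20].

**Proposition 1.** *Assume (H1)–(H3). Then $(\mathcal S,C)\in(0,\infty)^2$ are also global analytic coordinates. For each $\mathcal S$ there is a threshold $C_*(\mathcal S)\in(0,\infty]$ such that $E''$ is positive for $C<C_*$, zero at $C=C_*$, and negative for $C>C_*$. The threshold is finite exactly when $E_\infty''(\mathcal S)<0$. For $C\ge C_*$ we have $g>0$ and $T>0$.*

*Proof.* At fixed $\mathcal S$ the first law reads $dE=g\,d\ln C$. Hence $\partial\ln C/\partial g=\mathcal M_g/g$, which is analytic and positive by (H1). By (H2), $C$ runs over $(0,\infty)$. This proves the first claim.

By (H2), $\mathcal C^{\pm1/n}$ can replace $1/t$ as an analytic coordinate near $t=\mp\infty$. The following limits therefore hold together with their $\mathcal S$-derivatives:

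$$
\mathcal C^{1/n}E\to\frac n2\left(\mathcal S^{1+1/n}+\mathcal Q^2\mathcal S^{-1+1/n}\right)\quad(C\to0),\qquad
\mathcal C^{-1/n}E\to\frac n2E_\infty\quad(C\to\infty). \tag{2}
$$

The first limit has positive second derivative, so $E''>0$ for small $C$.

Differentiating $E=\mathcal M(g(\mathcal S,C),\mathcal S)$ twice gives

$$
E''=\mathcal M_g\,g''+H,\qquad H=\mathcal M_{gg}\,g'^2+2\mathcal M_{g\mathcal S}\,g'+\mathcal M_{\mathcal S\mathcal S}>0.
$$

Put $\partial=C\,\partial/\partial C$ at fixed $\mathcal S$. From $\partial E=g$ we get $\partial E''=g''$ and $\mathcal M_g\,\partial g=g$. For $g\neq0$ it follows that

$$
\boxed{\;\partial\left(\frac{E''}{g}\right)=\frac{\mathcal M_g\,g''-E''}{g\,\mathcal M_g}=-\frac{H}{g\,\mathcal M_g}<0.\;} \tag{3}
$$

While $g<0$, the ratio $E''/g$ starts negative and decreases, so $E''>0$. At $g=0$ we have $E''=H>0$. For $g>0$ the ratio decreases strictly from $+\infty$ to $nE_\infty''/E_\infty$. It has one zero if $E''_\infty<0$ and none otherwise.

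It remains to find the sign of $T$. With $p_i=j_i^2/(1+j_i^2)$ and $P=\sum_ip_i$,

$$
\frac{n\mathcal SE_\infty'}{E_\infty}=n-1-2P,\qquad
\frac{n^2\mathcal S^2E_\infty''}{E_\infty}=4n\sum_ip_i(1-p_i)-(n-1-2P)(1+2P). \tag{4}
$$

Thus $E''_\infty<0$ implies $E'_\infty>0$, and then $T>0$ at large $C$ by (2). By (H3), $T$ cannot vanish for $C\ge C_*$. ∎

The phase structure also depends on the behaviour at small entropy.

**(H4)** At each fixed $C$, $E''>0$ for all small $\mathcal S$. As $\mathcal S\to0$, either $E\to\infty$ or $E'$ tends to a limit in $[-\infty,0]$.

The first part of (H4) is automatic if the number $k$ of nonzero spins satisfies $2k\ge n-1$. Indeed, let $\mathcal S$ be below the smallest nonzero $J_i$. Each nonzero $p_i$ then exceeds $1/2$, so

$$
n-1-2P\le2\sum_{J_i\ne0}(1-p_i)<4\sum_ip_i(1-p_i).
$$

Either $n-1-2P\le0$ or $1+2P<n$. In both cases (4) gives $E_\infty''>0$, so $C_*=\infty$.

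**Proposition 2.** *Assume (H1)–(H4). Then $C_c=\min_{\mathcal S}C_*(\mathcal S)$ exists and lies in $(0,\infty)$, and the following hold.*

1. *For $C<C_c$ there is exactly one black hole at each $T>0$, and its heat capacity is positive and finite.*
2. *For $C=C_c$ there is still exactly one black hole at each $T>0$, with entropy continuous in $T$. The heat capacity is positive, and diverges at a finite nonempty set of critical points. These have $T>0$ and $\partial_ST=\partial_S^2T=0$.*
3. *For every $C>C_c$ there is a first-order transition between black holes at some $T>0$. The set of entropies with negative heat capacity is nonempty and grows with $C$.*

*Proof.* Fix $C$ and let $\mathcal S\to\infty$, so that $j_i,e\to0$. By (H2), $\mathcal S/\mathcal C$ would stay bounded if $t$ did. Hence $|t|\to\infty$ and $E/\mathcal S\to\infty$. For the same reason, the central charge at which $g=0$ tends to infinity with $\mathcal S$. So $g<0$ and $E''>0$ at large $\mathcal S$, and $E'\to\infty$.

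Together with (H4), this shows that the nested sets $\{C_*\le C\}=\{E''(\cdot,C)\le0\}$ are compact. They are nonempty for large $C$, because (4) gives $E''_\infty<0$ at large $\mathcal S$. Thus $C_*$ attains a finite positive minimum. The behaviour at the two ends also shows that $E-2\pi T\mathcal S$ attains its minimum for every $T>0$.

For $C\le C_c$ we have $E''\ge0$. There are no zeros if $C<C_c$. If $C=C_c$ the zeros form a nonempty compact set, which is finite by analyticity, and $E'''$ vanishes on it. In both cases $E'$ is strictly increasing. This proves 1 and 2.

For $C>C_c$, choose $\mathcal S_1$ with $E''(\mathcal S_1)<0$. This point is never a minimizer, and $E'(\mathcal S_1)>0$. By (H3), $E'$ can only cross zero upwards, so it has a positive lower bound on $[\mathcal S_1,\infty)$. The minimizers therefore lie below $\mathcal S_1$ at small $T$.

Minimizers are nondecreasing in $T$ and satisfy $E'=2\pi T$, so they lie above $\mathcal S_1$ at large $T$. Let $T_*$ be the supremum of the temperatures having a minimizer below $\mathcal S_1$. Taking limits from both sides gives minimizers on both sides of $\mathcal S_1$ at $T_*$. This is a first-order transition. The growth of the unstable set follows from Proposition 1. ∎

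## 3 Charged and Rotating Higher Dimensional AdS Black Holes

**Theorem 1.** *Propositions 1 and 2 apply to the following families:*

- *(a) Reissner–Nordström–AdS in any $D\ge4$, with $\tilde Q\neq0$;*
- *(b) Kerr–AdS in any $D\ge4$, with arbitrary angular momenta of which $k\ge(D-3)/2$ are nonzero;*
- *(c) Kerr–Newman–AdS in $D=4$, with $J>0$ and $\tilde Q\ne0$;*
- *(d) the black holes of $D=5$ minimal gauged supergravity with $J_1=J_2>0$ and $\tilde Q>0$, in the sign convention of [21].*

*For Kerr–AdS with $1\le k<(D-3)/2$, Proposition 1 still holds, but black holes with negative heat capacity exist at every $C$.*

We verify the hypotheses in Sections 3.1–3.3. One observation is common to all cases. The horizon radius $r$ solves $m=W(r)$, where $W$ is a positive combination of powers of $r$, and $T$ is a positive multiple of $W_r$. Since $W$ is strictly convex in $\ln r$, a root with $T\ge0$ is the event horizon.

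In each family, at fixed $C$ and charges, the metric parameters $(m,a_i,q)$ will be smooth functions of $E$ alone. They are therefore stationary where $E'=0$. At such a point $E''$ is a positive multiple of $W_{rr}\,r'$, and $r'\,\partial\mathcal S/\partial r=1$. So (H3) reduces to

$$
\left(\partial\mathcal S/\partial r\right)_{m,a_i,q}>0\quad\text{at }T=0, \tag{5}
$$

where $\mathcal S$ is any expression for the entropy in terms of $r$ and the metric parameters. The choice does not matter, since the horizon equation is stationary in $r$ there.

### 3.1 Static Charged AdS Black Holes

Here $\mathcal S=\mathcal Cr^n$ and $\mathcal Q=\mathcal Cq$. The mass and grand potential are

$$
E=\frac n2\,\mathcal Cm=\frac{n\mathcal S}2\left[\frac1r+(1+e^2)r\right],\qquad 2t=\frac1r-(1+e^2)r .
$$

Hence

$$
\mathcal M=n\sqrt{g^2+\mathcal S^2+\mathcal Q^2}.
$$

Properties (H1), (H2) and (5) are immediate. The term $\mathcal Q^2\mathcal S^{-1+1/n}$ in $E$ dominates at small $\mathcal S$ and gives (H4).

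The equation $E''=0$ reads $(n-1)(2n-1)q^2=(n-1)r^{2n-2}-(n+1)r^{2n}$. Maximizing the right-hand side gives the known value [3, 8]

$$
\mathcal C_c=|\mathcal Q|\sqrt{n(2n-1)}\left[\frac{n(n+1)}{(n-1)^2}\right]^{(n-1)/2}.
$$

For $D=5$ and $D=6$ this is $C_c=6\sqrt5\,|\tilde Q|/\pi$ and $C_c=\frac{20}{9\pi}\sqrt{70/3}\,|\tilde Q|$, as found in [7].

### 3.2 Kerr–AdS Black Holes in Any Dimension

Write $D=2N+1+\epsilon$ with $\epsilon\in\{0,1\}$, and set $K=n-N$ and $\Xi_i=1-a_i^2$, with $0\le a_i<1$. The quantities computed in [22] are

$$
2m=r^{\epsilon-2}(1+r^2)\prod_i(r^2+a_i^2),\qquad
\mathcal S=\mathcal C\,r^{\epsilon-1}\prod_i\frac{r^2+a_i^2}{\Xi_i},\qquad
g=\frac{\mathcal S}2\left(\frac1r-r\right),
$$

$$
E=\frac{2\mathcal Cm}{\prod_l\Xi_l}\left(\sum_i\frac1{\Xi_i}-\frac{1-\epsilon}2\right),\qquad
J_i=\frac{2\mathcal Cm\,a_i}{\Xi_i\prod_l\Xi_l},\qquad
\hat\Omega_i=\frac{a_i(1+r^2)}{r^2+a_i^2}.
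$$

Put $c=\sqrt{1+t^2}$, so that $c-t=r$ and $c+t=1/r$. Then $\mathcal Cm/\prod_l\Xi_l=\mathcal Sc$ and $j_i=2ca_i/\Xi_i$. Define

$$
h_i=\sqrt{c^2+j_i^2}=c\,\frac{1+a_i^2}{\Xi_i},\qquad
v_i=h_i-t=\frac{1+j_i^2}{h_i+t}=\frac{r^2+a_i^2}{r\,\Xi_i}.
$$

In these variables

$$
\frac E{\mathcal S}=Kc+\sum_ih_i,\qquad \frac{\mathcal S}{\mathcal C}=r^K\prod_iv_i,\qquad \hat\Omega_i=\frac{j_i}{v_i}. \tag{6}
$$

The first relation is

$$
\boxed{\;\mathcal M=K\sqrt{g^2+\mathcal S^2}+\sum_{i=1}^N\sqrt{g^2+\mathcal S^2+J_i^2}.\;} \tag{7}
$$

Every term is convex, and a term with $J_i\ne0$ has a positive definite Hessian. Since $(t,j_i)$ determine $(r,a_i)$ analytically, (H1) holds. Property (H2) follows from (6) and the two expressions for $v_i$.

Label the nonzero spins by $i\le k$. The Euler relation gives

$$
E'=Kc-(N+1)t+\sum_{i=1}^N\frac1{v_i}=\frac{(D-1)r}2+\frac{D-3-2k}{2r}+\sum_{i\le k}\frac1{v_i}. \tag{8}
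$$

By (7), $E$ determines $\mathcal Sc$, and hence $a_i$ and $m$. At fixed metric parameters, $\mathcal S\propto1/c$ increases with $r$ for $r<1$. By the first form of (8), $T=0$ requires $t>0$, that is, $r<1$. This proves (5).

For (H4), the inequalities $c\le h_i\le c+j_i$ give

$$
r\le v_i\le\min\{r+j_i,\ r(1+j_i^2)\},\qquad \frac1{v_i}\le\frac{1/r+j_i}{1+j_i^2}. \tag{9}
$$

Let $\mathcal S\to0$ at fixed $C$. Then $r^n\le\mathcal S/\mathcal C$ forces $r\to0$, and $r/v_i\to0$ for $i\le k$. There are three cases.

- If $2k>D-3$, then (8) gives $E'\to-\infty$.
- If $2k=D-3$, then $\mathcal S/\mathcal C\le r^n\prod_i(1+j_i^2)$ gives $r\ge\text{const}\cdot\mathcal S$. Hence $rj_i^2\to\infty$ and $1/v_i\to0$ for $i\le k$, so $E'\to0$.
- If $2k<D-3$, then $E'\to+\infty$, so $E''<0$ at some point with $T>0$.

The first two cases give (H4). The third gives the last assertion of Theorem 1.

The threshold can be located from a single algebraic equation. Set

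$$
b_i=\frac{j_i^2}{h_iv_i},\qquad B=1+\sum_ib_i,\qquad \Lambda=\frac Kc+\sum_i\frac1{h_i}.
$$

Equation (6) gives $\mathcal St'=-B/\Lambda$, and (8) gives $(\partial E'/\partial t)_j=t\Lambda-B$. Therefore

$$
\mathcal SE''=\frac{B^2}\Lambda-tB+\sum_i\frac{b_i}{v_i}.
$$

By Proposition 1, the right-hand side has at most one zero in $t$ for given $j_i$. Inserting that zero into (6) yields $C_*(\mathcal S)$.

### 3.3 4D and 5D Charged Rotating AdS Black Holes

Write $\Xi=1-a^2$ with $0<a<1$, and $j=J/\mathcal S$. We take $\mathcal Q>0$, which is no restriction in four dimensions.

**Four dimensions.** From [10],

$$
2mr=(r^2+a^2)(1+r^2)+q^2,\quad E=\frac{2\mathcal Cm}{\Xi^2},\quad J=aE,\quad \mathcal Q=\frac{\mathcal Cq}\Xi,\quad \mathcal S=\frac{\mathcal C(r^2+a^2)}\Xi .
$$

Put $\alpha=(1+e^2)r$ and $\beta=(1+e^2a^2)/r$. The grand potential and the horizon equation become

$$
2t=\beta-\alpha,\qquad \frac{j\,\Xi}a=\alpha+\beta. \tag{10}
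$$

Since $\alpha+\beta=2\sqrt{t^2+\alpha\beta}$, we obtain

$$
E=Ja+2\sqrt{g^2+(\mathcal S^2+\mathcal Q^2)\left(1+\frac{\mathcal Q^2a^2}{\mathcal S^2}\right)},\qquad a=\frac JE. \tag{11}
$$

**Five dimensions.** Set the two rotation parameters of [21] equal, and let $\Pi=(r^2+a^2)^2+a^2q$ with $q>0$. This family includes the supersymmetric black holes of [23], and reduces to the 5D solution of [7] at $a=0$. Its quantities are [21, 24]

$$
2mr^2=(r^2+a^2)^2(1+r^2)+q^2+2a^2q,\qquad
\mathcal S=\frac{\mathcal C\,\Pi}{r\,\Xi^2},\qquad \mathcal Q=\frac{\mathcal Cq}{\Xi^2},
$$

$$
J=\frac{\mathcal Ca\,[2m+q(1+a^2)]}{\Xi^3},\quad
E=\frac{\mathcal C\,[m(3+a^2)+4a^2q]}{\Xi^3},\quad
g=\frac{\mathcal C}{\Xi^2}\left[m-(r^2+a^2)^2-\frac{q^2r^2}\Pi\right].
$$

Eliminating $m$ and $q$ gives

$$
E=\frac{3J}{2a}+\frac{Ja}2+\frac{\mathcal Q(a^2-3)}2,\qquad 0<a<\min\{1,J/\mathcal Q\}. \tag{12}
$$

We have $e=qr/\Pi$. Put

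$$
R=r-ea^2=\frac{r(r^2+a^2)^2}{\Pi}>0,\qquad \alpha=(1+e^2)R,\qquad \beta=\frac{(1+e^2a^2)^2}R .
$$

Substituting $q=e(r^2+a^2)^2/R$ into the horizon equation gives

$$
\frac{2mr}\Pi=\frac{R^2+1+e^2r^2+2e^2a^2}{R}=\alpha+\beta+2e^3a^2 .
$$

The expressions for $g$, $J$ and $\mathcal S$ then become

$$
2t=\beta-\alpha,\qquad \left(\frac ja-e\right)\Xi=2e(1+e^2)a^2+\alpha+\beta,\qquad \frac{\mathcal S}{\mathcal C}=\frac{(r^2+a^2)^2}{R\,\Xi^2}. \tag{13}
$$

Equation (12) is equivalent to $E=\frac32(J/a-\mathcal Q)\Xi+2Ja-\mathcal Qa^2$. Hence

$$
E=2Ja+2\mathcal Qa^2+\frac{3\mathcal Q^3a^2}{\mathcal S^2}+3\sqrt{g^2+(\mathcal S^2+\mathcal Q^2)\left(1+\frac{\mathcal Q^2a^2}{\mathcal S^2}\right)^2}. \tag{14}
$$

**Coordinates and limits.** Fix $(t,j,e)$, and use $\alpha+\beta=2\sqrt{t^2+\alpha\beta}$ in the second equation of (10) or (13). The right-hand side is positive and increases with $a$. The left-hand side falls from $\infty$ to $0$ with negative derivative. So there is a unique solution $a$, analytic in the data and even in $t$. Then $\alpha=\sqrt{t^2+\alpha\beta}-t$ determines $r$, and the remaining parameters follow.

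The solution satisfies $a\le j$, which gives continuity at $j=e=0$. For large $|t|$ it is analytic in $1/t$, with $a\sim j/(2|t|)$. As $t\to\infty$ we get $r\sim1/(2t)$ and $a/r\to j$. As $t\to-\infty$ we get $(1+e^2)r\sim2|t|$. These limits, with (11) and (14), give (H2).

**Convexity.** In both dimensions $\ln a$ is a decreasing convex function of $E$. This is clear for $a=J/E$. In (12), $E$ is convex in $\ln a$, and

$$
\frac{dE}{da}=-\frac{3J}{2a^2}+\frac J2+\mathcal Qa<0
$$

because $a<1$ and $\mathcal Qa<J$. The inverse of a decreasing convex function is decreasing and convex. Consequently every monomial $a^\mu\mathcal S^{-\nu}$ with $\mu,\nu\ge0$ is convex in $(E,\mathcal S)$ and nonincreasing in $E$.

Both (11) and (14) have the form $E=\Psi(E,g,\mathcal S)$. Here $\Psi$ is a positive combination of such monomials and of the Euclidean norm of a vector $Y=(g,\mathcal S,\mathcal Q,\dots)$. The remaining entries of $Y$ are positive multiples of such monomials. Along any straight line in $(E,g,\mathcal S)$,

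$$
|Y|\,\frac{d^2|Y|}{d\tau^2}=Y\cdot\ddot Y+\left(|\dot Y|^2-\frac{(Y\cdot\dot Y)^2}{|Y|^2}\right).
$$

The first term is nonnegative. The bracket is positive unless $\dot Y$ is parallel to $Y$. Since $Y$ has the constant nonzero entry $\mathcal Q$, that would force $\dot Y=0$.

Now differentiate $\mathcal M=\Psi(\mathcal M,g,\mathcal S)$ twice along a line in the $(g,\mathcal S)$ plane:

$$
(1-\Psi_E)\,\ddot{\mathcal M}=\operatorname{Hess}\Psi\big[(\dot{\mathcal M},\dot g,\dot{\mathcal S})\big]>0 .
$$

Since $\Psi_E\le0$, this proves (H1).

**Remaining conditions.** The energy determines $a$, and hence $m$ and $q$. Condition (5) is obvious in four dimensions. In five dimensions, $T=0$ means $(a^2+q)/r^2=\sqrt{1+2r^2+2a^2}$, which is less than $2+r^2$. Therefore

$$
\partial_r(\Pi/r)=3r^2+2a^2-\frac{a^2(a^2+q)}{r^2}>0 .
$$

Finally, $E\to\infty$ as $\mathcal S\to0$. Otherwise $a$ would stay away from zero along a sequence, and (11) or (14) would diverge along it. Since $2k\ge n-1$ in both cases, (H4) holds. This completes the proof of Theorem 1. ∎

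### 3.4 Coexistence of Arbitrarily Many Phases

Theorem 1 does not limit the number of phases above $C_c$. We now show that there is no dimension-independent limit.

**Theorem 2.** *Let $k\ge1$, $D\ge25k(k+1)^2$ and $C>0$. Choose any $J_{k+1},\dots,J_N\ge0$ with sum at most $\mathcal C\exp(-n)/100$; they may all vanish. Then there are $0<J_1<\dots<J_k$ and $T>0$ such that at least $k+1$ Kerr–AdS black holes with distinct entropies have these angular momenta, this temperature, and the same free energy*

$$
E-TS=J_1+\dots+J_k .
$$

*This value is the global minimum of the free energy in the Kerr–AdS family.*

*Proof.* By homogeneity we may take $\mathcal C=1$. Put $x=\ln\mathcal S$ and

$$
\Theta(x)=\frac{E-\sum_{i\le k}J_i}{\mathcal S}=Kc+\sum_{i\le k}(h_i-j_i)+\sum_{i>k}h_i\ \ge\ (n-k)\,c. \tag{15}
$$

By (6) and (9), $r\to0$ as $x\to-\infty$ and $r\to\infty$ as $x\to\infty$. So $\Theta$ has a positive global minimum, which we call $2\pi T$. Then $E-2\pi T\mathcal S\ge\sum_{i\le k}J_i$, with equality exactly at the global minimizers of $\Theta$. Each of these has $E'=2\pi T$. It therefore suffices to produce $k+1$ global minimizers.

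Write $J_i=\frac34\exp\ell_i$ for $i\le k$, with $\ell$ in the simplex

$$
\Delta=\{-n=\ell_0\le\ell_1\le\dots\le\ell_k\le\ell_{k+1}=n\}.
$$

*Step 1: all global minimizers lie in $(-n,n)$.* At $r=1$ we have $\mathcal S\ge1$ by (9), and so $\Theta\le n+0.01$. Also $n-k\ge24k(k+1)^2$. At a global minimizer, (15) gives

$$
c\le1+\delta,\qquad \delta=\frac{k+0.01}{n-k}\le\frac{1.01}{24(k+1)^2}.
$$

Since $t^2\le\delta(2+\delta)$, it follows that

$$
(k+1)|t|<0.295,\qquad 0.85<r<1.17. \tag{16}
$$

Hence $x\ge n\ln r>-n$. If $x\ge n$, then every $j_i\le3/4$. By (9) every $v_i<2$, and so $\mathcal S<2^n$, a contradiction.

*Step 2: no $\ell_l$ with $1\le l\le k$ is a global minimizer.* The Euler relation and (6) give

$$
\frac{d\Theta}{dx}=E'-\Theta=-t+\sum_{i\le k}\left(j_i-\frac{j_i^2}{v_i}\right)-\sum_{i>k}\frac{j_i^2}{v_i}. \tag{17}
$$

For $|t|\le1$, each term of the first sum is at least $-|t|$. If $t\le0$, this holds because $v_i>j_i$. If $t>0$, it is equivalent to $(j_i+t)h_i\ge j_i^2+j_it+t^2$. The difference of the squares of the two sides is $(j_i+t)^2-j_i^2t^2\ge0$.

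At $x=\ell_l$ we have $j_l=3/4$ and $h_l\le5/4+|t|$. Thus

$$
j_l-\frac{j_l^2}{v_l}=\frac34-\frac9{25}(h_l+t)\ge0.3-|t| .
$$

Suppose $\ell_l$ were a global minimizer. Then (16) holds, and the last sum in (17) is below $10^{-4}/0.85$. Hence

$$
\frac{d\Theta}{dx}\ge0.299-(k+1)|t|>0,
$$

which is impossible at a minimizer.

*Step 3: a covering argument.* We use the Knaster–Kuratowski–Mazurkiewicz lemma [25], in the way it is used for envy-free division of an interval [26]. Let $A_0,\dots,A_k$ be closed subsets of a $k$-simplex. Suppose that every point belongs to some $A_i$ for which its $i$th barycentric coordinate is positive. The lemma states that the $A_i$ then have a common point.

The barycentric coordinates on $\Delta$ are $(\ell_{i+1}-\ell_i)/2n$. Let $A_i$ be the set of $\ell$ for which $[\ell_i,\ell_{i+1}]$ contains a global minimizer of $\Theta$. These sets are closed, by Step 1 and the continuity of $\Theta$ in $(x,\ell)$. By Steps 1 and 2, every global minimizer lies in the interior of one of the intervals, and that interval has positive length.

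The lemma therefore gives a point of $\Delta$ at which each of the $k+1$ disjoint open intervals $(\ell_i,\ell_{i+1})$ contains a global minimizer. ∎

## 4 Conclusion and Discussion

We have traced the three regimes found in [7] to one property of the boundary theory: convexity of the energy in $(\hat\mu C,S)$. Through the identity (3), this property implies that raising the central charge can destabilize a state but can never restabilize it. The critical central charge is then the minimum of a well-defined threshold. This gives existence and uniqueness of $C_c$ for static charged black holes, for the charged rotating families (c) and (d), and for Kerr–AdS in all dimensions exactly when at least $(D-3)/2$ spins are nonzero.

The structure above $C_c$ depends on the dimension. By Theorem 2, vacuum Einstein gravity with a negative cosmological constant admits at least $\lfloor(D/25)^{1/3}\rfloor$ coexisting black hole phases. The additional spins in that theorem may all be taken nonzero, so this also happens within family (b). The answer to the universality question therefore has two parts. The threshold $C_c$ persists in every dimension, while the two-phase Van der Waals diagram does not.

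Several questions remain open. Theorem 2 proves the rule of one extra phase per spin proposed in [17], but in dimensions of order $k^3$. It does not decide whether $D=2k+2$ suffices for all $k$, as suggested there. For the rotating families we characterize $C_c$ as a minimum rather than in closed form, and we do not prove that the critical point at $C_c$ is unique. Charged five-dimensional black holes with unequal spins, or with the opposite sign of the charge, are not covered.

As in [7, 16, 17], stability here means thermal stability at fixed charges within the given family of solutions. Phases with $\hat\Omega_i>1$ are subject to superradiance, and including their proposed endpoints [27] in the ensemble would be a natural next step.
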